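# Uniform stability of IMEX-LDG schemes of arbitrary order for kinetic transport, with sharp time-step exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Cheng, Qiu and Li proved that their asymptotic-preserving IMEX-LDG scheme of first order in time is uniformly stable in the Knudsen number and unconditionally stable in the diffusive regime. They left higher temporal order open. We prove both properties for IMEX Runge–Kutta methods of any order, for every polynomial degree, variable coefficients and quasi-uniform meshes. In the kinetic regime we find the optimal exponent in the time-step restriction for the standard methods of orders one, two and three.

## 1. Introduction

Consider, with periodic boundary conditions,

$$\varepsilon f_t+v f_x=\frac{\sigma_s}{\varepsilon}(\langle f\rangle-f)-\varepsilon\sigma_a f .$$

Here $\sigma_s(x)\ge\sigma_m>0$ and $\sigma_a(x)\ge0$ are bounded. The bracket is the mean for a probability measure $\nu$ on $[-1,1]$ with $\langle v\rangle=0<\langle v^2\rangle$. This includes slab geometry, discrete ordinates and the telegraph equation ($v=\pm1$).

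**Known results.** The IMEX-LDG schemes were introduced in [2]. For the scheme of first order in time and polynomial degree $k\le9$, the main theorem of [1] gives unconditional stability when $\varepsilon/(\sigma_mh)$ is small. For fixed $\varepsilon$ it requires $\Delta t=O(h)$ if $k=0$, and $\Delta t=O(h^2)$ if $k\ge1$. It builds on [3, 4], and it leaves higher temporal order as an open problem.

The later energy estimates for related IMEX splittings [5, 6] also concern first order in time. Higher orders are examined in [2, 5, 6] by computing Fourier spectra for constant coefficients. Matsuda and Li [6] note in 2026 that extending the energy analysis to higher order is nontrivial. High-order stability theorems exist for the hyperbolic scaling [7, 8] and for fully implicit schemes [9]. I know of none for the present schemes.

**New results.**

1. We prove uniform stability, and unconditional stability in the diffusive regime, at any temporal order. We also give a diffusion-limit estimate that is uniform in $h$, $\Delta t$ and time.
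2. For the usual decaying weights, the second-order scheme with $k=1$ is stable in the kinetic regime under the hyperbolic condition $\Delta t\le c\varepsilon h$.
3. For the same weights, the first-order restriction $O(h^2)$ improves to $O(h^{2-1/(k+1)})$.
4. The exponents are optimal. In particular, the third-order scheme with $k=2$ is stable for $\Delta t\le ch^{10/9}$, but for the telegraph equation it is unstable at every small fixed CFL number.

## 2. The schemes and the theorems

### Spatial operators

Let $U_h$ be the piecewise polynomials of degree at most $k$ on a quasi-uniform periodic mesh of size $h$. Let $\pi_h$ be the $L^2$ projection onto $U_h$. We work in $H=L^2(\nu;U_h)$, with inner product $(\cdot,\cdot)$. Put

$$Pf=\langle f\rangle,\qquad Q=1-P,\qquad \rho=Pf,\qquad y=Qf=\varepsilon g,$$

$$\lambda=\frac{\varepsilon}{\sigma_mh},\qquad \delta=\frac1\lambda,\qquad \tau=\frac{\Delta t}{\varepsilon h},\qquad \alpha=\frac{\varepsilon^2\|\sigma_a\|_\infty}{\sigma_m}.$$

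Write $[u]=u^+-u^-$ for the jump at a node and $\partial_x$ for the cellwise derivative. Define

$$(D^\pm u,\chi)=-h\int u\,\partial_x\chi-h\sum_{\rm nodes}u^\pm[\chi],\qquad \mathsf ju=(\sqrt h\,[u])_{\rm nodes}.$$

Set $D=D^-$. Integration by parts gives

$$D^+=-D^*,\qquad D+D^*=\mathsf j^*\mathsf j,\qquad D=h\partial_x+\ell\,\mathsf j, \tag{1}$$

where $\ell$ is a lifting operator. By inverse inequalities, $D$, $\mathsf j$, $h\partial_x$ and $\ell$ are bounded uniformly in $h$.

We use the left-right flux of [1]. The other choice follows by reflection. With $v_-=\max(-v,0)$, the micro–macro transport operator is

$$Tf=D^+\langle vy\rangle+vD\rho+Q(vD+v_-\mathsf j^*\mathsf j)y .$$

Define also

$$Su=\pi_h(\sigma_su)/\sigma_m,\qquad S_au=\varepsilon^2\pi_h(\sigma_au)/\sigma_m,$$

$$\Sigma=SQ+S_a,\qquad b=vDP,\qquad K=b^*S^{-1}b .$$

Then $S\ge1$ and $0\le S_a\le\alpha$. For a weight $\omega\ge0$, the explicit and implicit parts of the scheme are

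$$E=-TQ+\omega\lambda K,\qquad I=-TP-\omega\lambda K-\delta\Sigma .$$

### Time stepping

As in [2], we use globally stiffly accurate IMEX methods of type ARS. With $f_0=f^n$,

$$f_i=f_0+\tau\sum_{j=0}^{i-1}\tilde a_{ij}Ef_j+\tau\sum_{j=1}^{i}a_{ij}If_j\quad(1\le i\le s),\qquad f^{n+1}=f_s=:Rf^n. \tag{2}$$

Let $\tilde A,A$ be the coefficient matrices, indexed by $0,\dots,s$, and let $\mathbf e$ be the last unit vector. We assume:

- $a_{ii}>0$ for $i\ge1$;
- $A$ and $\tilde A$ have the same vector $\mathbf c$ of row sums, and $c_s=1$;
- $|\phi(x)|<1$ for $x>0$, where $\phi(x)$ is the amplification factor of the implicit method for $u'=-xu$ with unit step.

Each stage is solvable, because $1-\tau a_{ii}I$ is block triangular in $(\rho,y)$ with positive definite diagonal blocks.

The method has *order $p$* if $R=e^{\tau(E+I)}+O(\tau^{p+1})$ as a series in noncommuting $E,I$. We say it has *index $r$* if either

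- it has order at least $2r-1$; or
- $r=2$, it has order two, and $\mathbf e^TA\tilde A\mathbf c=\mathbf e^T\tilde AA\mathbf c$.

Every method above has index 1. Given an index $r$, put

$$\boxed{\ \theta=\frac{(k+1-r)_+}{(2r-1)(k+1)}\ }$$

The three standard methods [10] satisfy our assumptions.

**ARS(1,1,1)** has $s=1$, $\phi=1/(1+x)$ and $r=1$. It is the scheme of [1]. That paper initializes an auxiliary variable separately, which changes only the first step.

**ARS(2,2,2)** has $a_{11}=a_{22}=a:=1-1/\sqrt2$ and $\tilde a_{21}=1/(2a)$. The row sums determine the other entries. Here $\phi=(1-(1-2a)x)/(1+ax)^2$ and $\mathbf e^TA\tilde A\mathbf c=\mathbf e^T\tilde AA\mathbf c=a/2$, so $r=2$.

**ARS(4,4,3)** has order three, so $r=2$. Here $\phi=(1+x-x^3/6)/(1+x/2)^4$. Its tableau is given in Section 7.

### Results

Let $\Lambda=\tau(\lambda K+\delta S_aP+\delta SQ)$ and $\mathcal N(f)^2=((1+\Lambda)f,f)$. In terms of the LDG variable $u=(\sigma_mhS)^{-1}D\rho$,

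$$\mathcal N(f)^2=\|\rho\|^2+\varepsilon^2\|g\|^2+\Delta t\left(\langle v^2\rangle\|\sqrt{\sigma_s}u\|^2+\|\sqrt{\sigma_s}g\|^2+\|\sqrt{\sigma_a}\rho\|^2\right).$$

This is the analogue of the energy in [1].

Constants depend only on the method, $k$, the mesh ratio and $\langle v^2\rangle$. In (b) and (c) below they also depend on arbitrary fixed numbers $\lambda_0,\kappa>0$. They never depend on $\varepsilon,h,\Delta t,\omega$ or $n$.

**Theorem 1.** There are $\eta_0,c_*,C>0$ such that the following hold for all $n$.

**(a) Diffusive regime.** If $\eta:=\lambda+|\omega-1|+\alpha\le\eta_0$, then for every $\Delta t>0$,

$$\mathcal N(f^n)\le C\mathcal N(f^0).$$

Let $\bar\rho^n$ be the LDG solution of $\rho_t=\langle v^2\rangle(\rho_x/\sigma_s)_x-\sigma_a\rho$, computed with the implicit tableau from $\bar\rho^0=\rho^0$. Then

$$\|\rho^n-\bar\rho^n\|\le C\eta\,\mathcal N(\rho^0)+C\mathcal N\big(\varepsilon(g^0+vu^0)\big).$$

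**(b) Intermediate and kinetic regimes.** Suppose $\lambda\ge\lambda_0$, $\alpha\le\kappa$ and $\sigma_s\le\kappa\sigma_m$. Then $\|f^n\|\le2\|f^0\|$ whenever

$$\Delta t\le \frac{c_*\,\varepsilon h}{\lambda^\theta+\omega\lambda^2}.$$

**(c) Arbitrary contrast in $\sigma_s$.** Suppose only $\lambda\ge\lambda_0$ and $\alpha\le\kappa$. Then $\|f^n\|\le2\|f^0\|$ whenever

$$\Delta t\le \frac{c_*\,\sigma_mh^2}{(1+\omega\lambda)^2}.$$

In each case the proof constructs an equivalent energy that does not increase at any step.

Suppose $\varepsilon,h\le1$ and $\omega=\omega(\lambda)\to1$ as $\lambda\to0$, as in [1]. Since $\alpha=\lambda^2h^2\sigma_m\|\sigma_a\|_\infty$, part (a) covers all $\lambda$ below some $\lambda_0$. Parts (b) and (c) cover all other $\lambda$.

For the weights $e^{-\lambda}$ and $\mathbf 1_{\{\lambda\le\text{const}\}}$ of [1], $\omega\lambda^2$ is bounded, and (b) reads $\Delta t\le c\,\varepsilon h\lambda^{-\theta}$. For fixed $\varepsilon$ this gives:

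| Method | Degree | Proved in [1] | Theorem 1(b) |
|---|---|---|---|
| ARS(1,1,1) | $k\ge1$ | $\Delta t\lesssim h^2$ | $\Delta t\lesssim h^{2-1/(k+1)}$ |
| ARS(2,2,2), ARS(4,4,3) | $k\le1$ | none | $\Delta t\lesssim h$ |
| ARS(2,2,2), ARS(4,4,3) | $k\ge2$ | none | $\Delta t\lesssim h^{1+(k-1)/(3k+3)}$ |

**Theorem 2 (sharpness).** Take one of the three standard methods, and $k$ such that $\theta>0$. There are a symmetric, finitely supported $\nu$ and constants $c_1,C_1>0$ with the following property.

Let $\sigma_s\equiv\sigma_m$, $\sigma_a=0$ and $\omega\lambda^2\le1$. Let the mesh be uniform, with at least $2\pi\lambda^{1/(2k+2)}$ cells. If $C_1\lambda^{-\theta}\le\tau\le c_1$, then

$$\|R^n\|\ge\exp\!\big(c_1(\tau\lambda^\theta)^{2r-1}\,\sigma_m\,n\Delta t/\varepsilon^2\big).$$

For ARS(4,4,3), one can take the telegraph equation.

Thus, if $\varepsilon$ is fixed, $\tau\le c_1$ and $\Delta t/h^{1+\theta}\to\infty$, stability fails even on a fixed time interval.

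**Limitations.** Unlike those of [1], our constants are not explicit, and they involve the bound on $\alpha$. For $\omega\equiv1$ and large $\lambda$, part (b) gives $\Delta t\lesssim\sigma_m^2h^3/\varepsilon$. This is uniform in $\varepsilon\le1$, but at first order it is weaker than [1].

## 3. Preliminaries

Operators acting only in $v$ commute with operators acting only in $x$. From (1) and $PvP=0$,

$$T=vD+N\mathsf j^*\mathsf j,\qquad N=(Qv_--Pv)Q,\qquad T+T^*=Q|v|Q\,\mathsf j^*\mathsf j\ge0. \tag{3}$$

Also $TP=b$, $PT=-b^*$ and $PTP=0$.

An operator has *degree $m$* if it is a sum of products $VW$, where $V$ acts only in $v$ and $W$ is a word of length at least $m$ in $D,D^*$. The number of terms, the lengths and the norms $\|V\|$ must be bounded by constants. Thus $P$ has degree 0, and $T,T^*$ have degree 1. Put

$$[\![u]\!]^2=\sum_{m=0}^k\|\mathsf jD^mu\|^2,\qquad \gamma=\delta^{(2r-1)\theta}.$$

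**Lemma 3.** Let $u\in H$.

(i) If $X$ has degree $m$, then $\|\mathsf jXu\|\le C[\![u]\!]$ and $\|Xu\|\le C(\|D^mu\|+[\![u]\!])$.

(ii) $\gamma\|D^ru\|^2\le C(\delta\|u\|^2+[\![u]\!]^2)$.

*Proof.* Since $\partial_x^{k+1}=0$ on $U_h$, (1) gives

$$D^{k+1}u=\sum_{m=0}^k(h\partial_x)^{k-m}\ell\,\mathsf jD^mu .$$

Hence $\|D^{k+1}u\|\le C[\![u]\!]$, an estimate familiar from Runge–Kutta DG theory [11]. It follows that $\|\mathsf jD^mu\|\le C_m[\![u]\!]$ for every $m$.

In a word $W$ of length $m$, substitute $D^*=-D+\mathsf j^*\mathsf j$ successively from the right. This gives $Wu=\pm D^mu+O([\![u]\!])$, and (i) follows.

Part (ii) is now clear for $r\ge k+1$. For smaller $r$ we use the Kallman–Rota inequality [12], whose proof is short. For $t>0$, (1) gives $\|(t+D)w\|\ge t\|w\|$. Taking $w=(D-t)u$ yields

$$\|Du\|\le2t\|u\|+t^{-1}\|D^2u\|,\qquad\text{so}\qquad \|Du\|^2\le8\|u\|\|D^2u\|.$$

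Therefore $8^{m^2/2}\|D^mu\|$ is log-convex in $m$, and

$$\gamma\|D^ru\|^2\le C(\delta\|u\|^2)^{1-r/(k+1)}(\|D^{k+1}u\|^2)^{r/(k+1)}.$$

Young's inequality gives (ii). ∎

Let $(\phi_{ij}(x))_{1\le i,j\le s}$ be the inverse of $1+x(a_{ij})_{1\le i,j\le s}$. Put $\phi_i=\sum_j\phi_{ij}$ and $\phi_0=1$. Then $\phi_s=\phi=1-x+O(x^2)$, and our assumptions give, for $x\ge0$,

$$|\phi_{ij}|\le\frac C{1+x},\qquad|\phi_{ij}(x)-\phi_{ij}(0)|\le\frac{Cx}{1+x},\qquad1-\phi^2\ge\frac{cx}{1+x}. \tag{4}$$

## 4. Proof of Theorem 1(a)

By (4), we can fix $a_0\in(0,1]$ with $(1+a_0x)\phi(x)^2\le1$ for all $x\ge0$. Put $\mathcal E(w)=((1+a_0\Lambda)w,w)$.

**Lemma 4.** Suppose $w_i=w_0-\sum_ja_{ij}\Lambda w_j+\Lambda^{1/2}F_i$ for $1\le i\le s$. Put $d=\|\Lambda^{1/2}w_0\|$ and $|F|=\max_i\|F_i\|$. Then

$$\max_i\|\Lambda^{1/2}w_i\|\le C(d+|F|),\qquad\mathcal E(w_s)\le\mathcal E(w_0)-\tfrac{a_0}2d^2+C|F|^2 .$$

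*Proof.* We have $w_i=\phi_i(\Lambda)w_0+\sum_j\phi_{ij}(\Lambda)\Lambda^{1/2}F_j$. The first bound follows from (4). Since $(1+x)\phi_{ij}$ is bounded, expanding the square gives

$$\mathcal E(w_s)\le\|w_0\|^2+Cd|F|+C|F|^2.$$

Now use $\|w_0\|^2=\mathcal E(w_0)-a_0d^2$ and Young's inequality. ∎

We next change variables so that the scheme becomes a small perturbation of the implicit method for $\Lambda$. Assume $\eta\le1$. Let

$$L=\lambda S^{-1}b,\qquad z=y+L\rho=\varepsilon(g+vu),\qquad\|f\|_*^2=\tau^{-1}(\Lambda f,f).$$

Direct substitution gives

$$\begin{aligned}PEf&=b^*z+(\omega-1)\lambda K\rho,& QEf&=-QTy,\\ PIf&=-(\lambda K+\delta S_a)\rho-(\omega-1)\lambda K\rho,& QIf&=-\delta Sz-\delta S_ay.\end{aligned} \tag{5}$$

For $X=E,I$, the $z$-component of $Xf$ is $QXf+LPXf$.

Let $\rho'\in PH$, $z'\in QH$, and $e=\|\rho\|_*+\|z\|_*$. The definitions give $\|L\rho'\|_*\le\|\rho'\|_*$ and $\|z'\|^2\le\lambda\|z'\|_*^2$. In particular $\|y\|_*\le e$. Hence

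$$|(b^*z,\rho')|=\delta|(Sz,L\rho')|\le\|z\|_*\|\rho'\|_*,$$

$$|(Ty,z')|+\delta|(S_ay,z')|\le C\eta\,e\|z'\|_* .$$

Moreover $\|L^*z'\|_*^2\le C(\lambda+\delta\alpha)\lambda^3\|z'\|_*^2\le C\eta^2\|z'\|_*^2$, so

$$|(LPXf,z')|\le Ce\|L^*z'\|_*\le C\eta\,e\|z'\|_* .$$

Use the unknown $w=\rho+\mu z$, with $\mu\ge1$. By these estimates, $\tau E$ and $\tau I$ become $X_1$ and $-\Lambda+X_2$, where

$$|(X_jw,w')|\le C\eta'\|\Lambda^{1/2}w\|\|\Lambda^{1/2}w'\|,\qquad\eta'=\mu^{-1}+\mu\eta .$$

By Riesz representation, the stages satisfy the hypothesis of Lemma 4 with $|F|\le C\eta'\max_{0\le i\le s}\|\Lambda^{1/2}w_i\|$. If $\eta'$ is small, the first bound of that lemma gives $|F|\le C\eta'd$. The second then gives

$$\mathcal E(w_s)+c\max_{0\le i\le s}\|\Lambda^{1/2}w_i\|^2\le\mathcal E(w_0). \tag{6}$$

So there is a constant $\mu_0\ge1$ such that (6) holds for all $\mu\in[\mu_0,1/(\mu_0\eta)]$. Set $\eta_0=\mu_0^{-2}$.

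For $\mu=\mu_0$, the energy $\mathcal E(w)$ is equivalent to $\mathcal N(f)^2$, because $\mathcal N(L\rho)\le C\mathcal N(\rho)$. This proves stability.

For $\mu=1/(\mu_0\eta)$, summing (6) over all steps gives

$$\sum_n\tau\max_i\big(\|z_i^n\|_*+\eta\|\rho_i^n\|_*\big)^2\le C\big(\eta^2\mathcal N(\rho^0)^2+\mathcal N(z^0)^2\big).$$

By (5), the stages of $\rho-\bar\rho$ satisfy the hypothesis of Lemma 4, with $|F|^2$ at most a constant times the $n$th summand. Summing the second bound of that lemma proves the limit estimate. ∎

## 5. Proof of Theorem 1(b)

Take $c_*\le1$. The constants $C$ below do not depend on $c_*$. The hypotheses imply

$$\delta,\ \gamma,\ \|\Sigma\|\le C,\qquad\tau\le Cc_*,\qquad\tau\omega\lambda\le c_*\delta,\qquad\tau^{2r-1}\le c_*\gamma. \tag{7}$$

Let $G=\frac2\tau(R+1)^{-1}(R-1)$, which exists for small $c_*$. If $M$ is self-adjoint and $\bar f=(f^n+f^{n+1})/2$, then

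$$(Mf^{n+1},f^{n+1})-(Mf^n,f^n)=2\tau(G\bar f,M\bar f).$$

It therefore suffices to find $M$ with $\frac12\le M\le2$ and $(Gf,Mf)\le0$ for all $f$.

### Step 1. Seminorms

Define

$$|f|_0^2=(\Sigma f,f)+\|bf\|^2,\qquad J_0=\||v|^{1/2}\mathsf jy\|,\qquad J_1=[\![vDf]\!],$$

$$J=J_0+J_1,\qquad Y=\|vD^rf\|,\qquad\bar Y=Y+J.$$

We have $\|y\|+\|Df\|\le C|f|_0$. Since $TP=b$ and $T^*P=-b$,

$$\|Xf\|+\|X^*f\|\le C|f|_0\qquad\text{for }X\in\{TQ,TP,K,\Sigma\}. \tag{8}$$

Also $\|N\mathsf jf\|\le2J_0$. So by (3), both $Tf$ and $-T^*f$ equal $vDf+O(J_0)$. Apply Lemma 3(i) to $vDf$. For $X'\in\{vD,T,T^*\}$ and $X$ of degree $m$, it gives

$$\|\mathsf jXX'f\|\le CJ,\qquad\text{and}\qquad\|XX'f\|\le C\bar Y\ \text{ if }m\ge r-1. \tag{9}$$

### Step 2. Expansion of $G$

Because the row sums agree, (2) can be written as

$$f_i-f_0=\tau c_i(E+I)f_0+\tau\sum_j(\tilde a_{ij}E+a_{ij}I)(f_j-f_0).$$

When $\tau(1+\omega\lambda)$ is small, Neumann series therefore give

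$$G=\sum_{m\ge0}\tau^mG_m(E,I)\,(E+I),\qquad G_0=1. \tag{10}$$

Here $G_m$ is a linear combination of words of length $m$, and the absolute values of its coefficients sum to at most $C^m$.

Let $G^0$ be the series (10) with $E,I$ replaced by $-TQ,-TP$. Each word in $G-G^0$ contains a factor $\delta\Sigma$ or $\omega\lambda K$. The last factor $E+I=-T-\delta\Sigma$ does not involve $\omega$. Applying (8) to the two outer factors of each word gives

$$G=G^0-\delta\Sigma+\mathcal R_1,\qquad|(\mathcal R_1f,f')|\le C\tau(\delta+\omega\lambda)|f|_0|f'|_0 . \tag{11}$$

After substituting $Q=1-P$, every word in $G^0$ is a product of $T$'s and $P$'s that begins and ends with $T$. If a word has at least $2r$ factors $T$, apply (9) to the last $r$ of them and, by taking adjoints, to the first $r$. This gives

$$G^0=-B+\mathcal R_2,\qquad|(\mathcal R_2f,f')|\le C\tau^{2r-1}\bar Y(f)\bar Y(f'), \tag{12}$$

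where $-B$ collects the words with fewer than $2r$ factors $T$. We claim that

$$B=\sum_{l=0}^{r-1}\tau^{2l}B_l(T),\qquad B_0(X)=X,\qquad B_l(X)^*=B_l(X^*), \tag{13}$$

where each word of $B_l(X)$ has $2l+1$ factors $X$, and begins and ends with $X$.

If the order is at least $2r-1$, then $B$ is a Taylor polynomial of $\frac2\tau\tanh(\tau T/2)$, and the claim is clear.

In the remaining case, order two gives $B=T-\tau^2(R_3+T^3/4)$. Here $R_3$ is the coefficient of $\tau^3$ in $R$ for $E=-TQ$, $I=-TP$. Since $PTP=0$,

$$-R_3=(\mathbf e^T\tilde A^2\mathbf c)\,T^3+(\mathbf e^T(A-\tilde A)\tilde A\mathbf c)\,TPT^2+(\mathbf e^T\tilde A(A-\tilde A)\mathbf c)\,T^2PT .$$

The last two coefficients agree by the index condition. This proves (13).

### Step 3. The plain energy

For $l\ge1$, (13) gives $2(B_l(T)f,f)=((B_l(T)-B_l(-T^*))f,f)$. This telescopes into multiples of $((T+T^*)X_1f,X_2f)$, where each $X_i$ is the identity or a word ending in $T$. By (3) and (9), each such term is $O(J^2)$. Hence

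$$(Bf,f)\ge\tfrac12J_0^2-C\tau^2J^2. \tag{14}$$

The plain energy thus controls only $J_0^2$ and $\delta(\Sigma f,f)$. We add three corrections to control $|f|_0$, $J$ and $Y$. The first and third are cross terms of the kind used in hypocoercivity [13].

### Step 4. Control of $|f|_0$

Let $M_1=b+b^*$. We have $Tf=bf+Ty$ and $M_1f=bf+b^*y$. By (7), (8) and (10), $\|Gf+Tf+\delta\Sigma f\|\le Cc_*|f|_0$. For small $c_*$, Young's inequality gives

$$-(Gf,M_1f)\ge\tfrac12|f|_0^2-C(\Sigma f,f). \tag{15}$$

### Step 5. Control of the jumps

The idea is to weight the energy by $v$, since $(vDw,vw)=\frac12\|\mathsf jvw\|^2$ whatever the sign of $v$.

Let $\Theta_l=B_l(v)$. This is a self-adjoint velocity operator ending with the factor $v$, and $\Theta_0=v$. Define the self-adjoint operators

$$\Xi=\sum_{l=0}^{r-1}(-\tau^2)^l\Theta_l(D^*)^lD^l,\qquad M_2=\sum_{m=1}^{k+1}(D^*)^m\,\Xi\,D^m .$$

Then $M_2=XvD$ with $X$ of degree 1. By (9),

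$$\|M_2f\|\le C|f|_0,\qquad\bar Y(M_2f)\le C\bar Y(f). \tag{16}$$

Let $\hat B=\sum_l\tau^{2l}\Theta_lD^{2l+1}$, which is $B$ with $T$ replaced by $vD$. By (3), $B_l(T)-B_l(vD)$ telescopes into terms $X_1N\mathsf j^*\mathsf jX_2$, where $X_2$ is the identity or ends in $vD$. Pairing such a term with $M_2f$ gives $(N\mathsf jX_2f,\mathsf jX_1^*M_2f)$. By (9), this is $O(J_0J)$ for $l=0$ and $O(J^2)$ for $l\ge1$. Thus

$$(Bf,M_2f)=(\hat Bf,M_2f)+O(J_0J+\tau^2J^2).$$

Fix $1\le m\le k+1$, and put $w=D^mf$ and $\psi=\sum_l\tau^{2l}\Theta_lD^{2l}w$. The $m$th term of $(\hat Bf,M_2f)$ is $(D\psi,\Xi w)$, and

$$\Xi w-\psi=\sum_{l\ge1}\tau^{2l}\Theta_l\big((-D^*)^l-D^l\big)D^lw .$$

By (1), each difference on the right telescopes into words containing $\mathsf j^*\mathsf j$. So (9) gives $(D\psi,\Xi w-\psi)=O(\tau^2J^2)$. Also

$$(D\psi,\psi)=\tfrac12\|\mathsf j\psi\|^2=\tfrac12\|\mathsf jvD^mf\|^2+O(\tau^2J^2).$$

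The leading terms sum over $m$ to $\frac12J_1^2$. For small $\tau$ we conclude that

$$(Bf,M_2f)\ge\tfrac14J^2-CJ_0^2 . \tag{17}$$

### Step 6. Control of $Y$

Let $p_i=\langle v^if\rangle$ and $Z=vf-vp_2/\langle v^2\rangle$. Then $Z$ is the component of $vf$ orthogonal to $v$ in $L^2(\nu)$. It is also that component of $vy$. Hence

$$\|Z\|\le\|y\|,\qquad[\![Z]\!]\le J,\qquad PZ=p_1,\qquad Y^2=\|D^rZ\|^2+\frac{\|D^rp_2\|^2}{\langle v^2\rangle}.$$

Lemma 3 gives

$$\gamma\|D^rZ\|^2\le C(\delta|f|_0^2+J^2),\qquad\|D^*D^{r-1}p_1\|\le C(\|D^rZ\|+J). \tag{18}$$

With $p_i'=\langle v^if'\rangle$, define the self-adjoint operator $M_3$ by

$$(M_3f,f')=(D^{r-1}p_1,D^rp_2')+(D^rp_2,D^{r-1}p_1').$$

By (18), $|(M_3f,f')|\le C\bar Y(f)\|D^{r-1}f'\|$. Together with $\|p_1\|+\|Dp_2\|\le C|f|_0$, this shows that (16) also holds for $M_3$. Next,

$$(M_3f,vDf)=\|D^rp_2\|^2+(D^*D^{r-1}p_1,D^rp_3),\qquad\|D^rp_3\|\le Y .$$

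By (3) and (9), $\|D^{r-1}(B-vD)f\|\le C(J+\tau^2Y)$. Therefore

$$(Bf,M_3f)\ge\langle v^2\rangle\big(Y^2-\|D^rZ\|^2\big)-C(\|D^rZ\|+J)Y-C(J+\tau^2Y)\bar Y .$$

For small $\tau$, Young's inequality and (18) give

$$\gamma(Bf,M_3f)\ge\tfrac12\langle v^2\rangle\gamma Y^2-C(\delta|f|_0^2+J^2). \tag{19}$$

### Step 7. Conclusion

Set

$$M=1+\mu_1\delta M_1+\mu_2M_2+\mu_3\gamma M_3,\qquad0<\mu_i\le1 .$$

For the $M_1$ term use (15). For the other three terms write $G=-B-\delta\Sigma+\mathcal R_1+\mathcal R_2$.

By (7), (11), (12) and (16), the two remainders contribute at most $Cc_*(\delta|f|_0^2+J^2+\gamma Y^2)$. Also $|(\Sigma f,M_if)|\le C|f|_0^2$ for $i=2,3$. Adding (14), (15), (17) and (19) with their weights gives

$$\begin{aligned}-(Gf,Mf)\ge{}&(1-C\mu_1)\,\delta(\Sigma f,f)+(\tfrac12-C\mu_2)J_0^2\\&+(\tfrac12\mu_1-C\mu_2-C\mu_3-Cc_*)\,\delta|f|_0^2\\&+(\tfrac14\mu_2-C\mu_3-Cc_*)J^2+(\tfrac12\langle v^2\rangle\mu_3-Cc_*)\,\gamma Y^2 .\end{aligned}$$

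Choose $\mu_1,\mu_2,\mu_3,c_*$ small, in that order. Then every coefficient is positive and $\frac12\le M\le2$. ∎

## 6. Proof of Theorem 1(c)

The scattering term may now be stiff, so we do not expand in it. Let $\beta^2=\tau\lambda=\Delta t/(\sigma_mh^2)$. The hypothesis is $\beta(1+\omega\lambda)\le\sqrt{c_*}$, and we have $\tau+\tau\delta\le C\beta^2$.

Consider one step starting from $f=\rho+y$. Put

$$\Omega=\tau\delta(S+S_a),\qquad w=\tau b\rho,$$

$$d^2=(\Omega(1+\Omega)^{-1}y,y)+((1+\Omega)^{-1}w,w)+\tau\delta(S_a\rho,\rho).$$

Since $\Omega\ge\tau\delta$ and $1+\Omega\le CS$,

$$\tau\|y\|+\tau\delta\|S_a\rho\|\le C\beta d,\qquad\|S^{-1}w\|\le Cd. \tag{20}$$

**The stages.** Put $\psi_i=(1-\phi_i)/x=\sum_j\phi_{ij}c_j$, with $\psi_0=0$ and $\psi=\psi_s$. The stage equations give

$$\rho_i-\rho=\tau\sum_j\tilde a_{ij}b^*y_j+\tau\omega\lambda K\sum_j(\tilde a_{ij}-a_{ij})(\rho_j-\rho)-\tau\delta S_a\sum_ja_{ij}\rho_j,$$

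$$y_i=\phi_i(\Omega)y-\psi_i(\Omega)w+e_i,\qquad e_i=\sum_j\phi_{ij}(\Omega)F_j,$$

where $e_0=0$ and $F_i=-\tau\sum_j\tilde a_{ij}QTy_j-\tau\sum_ja_{ij}b(\rho_j-\rho)$. By (4) and (20),

$$\|y_i-y\|\le Cd+C\max_j\|F_j\|,$$

$$\|F_i\|+\|\rho_i-\rho\|\le C\beta d+C\tau\max_j\|y_j-y\|+C\tau(1+\omega\lambda)\max_j\|\rho_j-\rho\|.$$

For small $c_*$ it follows that

$$\|y_i-y\|\le Cd,\qquad\|F_i\|+\|e_i\|+\|\rho_i-\rho\|\le C\beta d .$$

Using (4), (20) and $(Ty,y)\ge0$, we obtain

$$(e_s,y)=(F_s,y)+O(\beta d^2)=-\tau(Ty,y)+O(\beta d^2)\le C\beta d^2 .$$

Also $(e_i,q(\Omega)w)=O(\beta d^2)$ for any fixed bounded function $q$, by (4). Finally, the equation for $\rho_s$ and (20) give

$$\|\rho_s\|^2-\|\rho\|^2=2\sum_j\tilde a_{sj}(y_j,w)-2\tau\delta(S_a\rho,\rho)+O\big(\beta(1+\omega\lambda)d^2\big).$$

**The energy.** For a bounded function $q$ chosen below, let

$$V(f)=\|f\|^2+2(q(\Omega)y,\tau b\rho)=(1+O(\tau))\|f\|^2 .$$

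The preceding estimates give

$$V(f_s)-V(f)\le\mathcal Q_\Omega(y,w)-2\tau\delta(S_a\rho,\rho)+C\sqrt{c_*}\,d^2. \tag{21}$$

Here, with $\tilde\phi=\sum_j\tilde a_{sj}\phi_j$, the form $\mathcal Q_\Omega$ acts on the eigenspace $\Omega=x$ as

$$\mathcal Q_x=(\phi y-\psi w)^2-y^2+2w\Big(\tilde\phi y-\frac{1-\tilde\phi}xw\Big)+2qw\big((\phi-1)y-\psi w\big).$$

Choose

$$q=\frac{\tilde\phi-\phi\psi}{1-\phi}+(1+\phi)t,\qquad t=\min(t_0,1/x).$$

This function is bounded, because $\tilde\phi-\phi\psi$ vanishes at $x=0$. Put $\chi=(2x-1+\phi^2)/x^2$, so that $|\chi|\le C/(1+x)$. Expanding gives

$$\mathcal Q_x=-(1-\phi^2)(y+tw)^2-\Big[\chi+(1-\phi^2)\Big(\frac{2t}x-t^2\Big)\Big]w^2 .$$

The bracket is at least

$$\chi+\frac{(1-\phi^2)t}x=\min\Big\{\frac2x,\ \chi+t_0\frac{1-\phi^2}x\Big\}.$$

By (4), this is at least $1/(1+x)$ for a large fixed $t_0$. Since $(1-\phi^2)t^2\le C/(1+x)$, we get

$$\mathcal Q_x\le-c\,\frac{xy^2+w^2}{1+x}.$$

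Hence the right side of (21) is at most $(-c+C\sqrt{c_*})d^2$, which is nonpositive for small $c_*$. ∎

## 7. Proof of Theorem 2

### Step 1. Growth without spatial dissipation

Let $\nu$ have finite support, containing $1$ but not $0$. Let $R_0(z)$ be the matrix $R$ obtained from $\tau E=-izvQ$ and $\tau I=-izvP$.

The matrix $(R_0(z)-1)/z=-iv+O(z)$ has simple eigenvalues for small $z$. So for a method of order $p$, $R_0$ has an analytic eigenvalue $\varrho(z)=e^{-iz}+O(z^{p+1})$. Its Taylor coefficients in $iz$ are real, so $|\varrho|^2$ is even in real $z$. For each of the three methods, therefore,

$$|\varrho(z)|^2=1+\Gamma z^{2r}+O(z^{2r+2}). \tag{22}$$

We choose $\nu$ so that $\Gamma>0$.

*ARS(1,1,1) and ARS(2,2,2).* Give mass $m$ to each of $\pm1$ and mass $\frac12-m$ to each of $\pm\frac12$. The $4\times4$ matrix $R_0$, and hence $\Gamma$, is analytic in $m$ near $0$.

At $m=0$, $P$ annihilates the coordinate vector of $v=1$. So $\varrho$ is the stability polynomial of the explicit method, namely $1-iz$ or $1-iz-z^2/2$. These give $\Gamma=1$ and $\Gamma=\frac14$. Any small $m>0$ will do.

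*ARS(4,4,3).* The tableau is

$$\tilde A=\begin{pmatrix}0&0&0&0&0\\\frac12&0&0&0&0\\\frac{11}{18}&\frac1{18}&0&0&0\\\frac56&-\frac56&\frac12&0&0\\\frac14&\frac74&\frac34&-\frac74&0\end{pmatrix},\qquad A=\begin{pmatrix}0&0&0&0&0\\0&\frac12&0&0&0\\0&\frac16&\frac12&0&0\\0&-\frac12&\frac12&\frac12&0\\0&\frac32&-\frac32&\frac12&\frac12\end{pmatrix}.$$

Take $v=\pm1$ and write $f=\rho+ivq$. The stage vectors satisfy $\vec\rho=\rho\mathbf 1+z\tilde A\vec q$ and $\vec q=q\mathbf 1-zA\vec\rho$. One computes

$$A\tilde A\mathbf c=(0,0,\tfrac1{72},-\tfrac1{36},\tfrac16)^T,\qquad\tilde AA\mathbf c=(0,0,\tfrac1{72},0,\tfrac16)^T,$$

$$\mathbf e^T\tilde AA\tilde A\mathbf c=\tfrac{17}{288},\qquad\mathbf e^TA\tilde AA\mathbf c=\tfrac1{16}.$$

In the coordinates $(\rho,q)$ this gives

$$R_0=\begin{pmatrix}1-\frac{z^2}2+\frac{17z^4}{288}&z-\frac{z^3}6\\-z+\frac{z^3}6&1-\frac{z^2}2+\frac{z^4}{16}\end{pmatrix}+O(z^5).$$

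This real matrix has complex conjugate eigenvalues, so $|\varrho|^2=\det R_0$. Hence

$$\Gamma=\tfrac14+\tfrac{17}{288}+\tfrac1{16}-\tfrac13=\tfrac{11}{288}>0.$$

### Step 2. The DG symbol

Taking $C_1/c_1$ large forces $\delta$ to be small. The assumption on the number of cells provides an admissible wave number $\xi$ with

$$\delta^{1/(2k+2)}\le\xi\le2\delta^{1/(2k+2)}.$$

Restrict to complex functions with $u(x+h)=e^{i\xi}u(x)$. On the reference cell $[0,1]$,

$$Du=u'+[u]\ell_0,\qquad[u]=u(0)-e^{-i\xi}u(1).$$

Here the polynomial $\ell_0$ represents evaluation at $0$. It has degree exactly $k$, since Legendre polynomials do not vanish at the endpoints.

At $\xi=0$, (1) shows that $\ker D=\ker D^*$ consists of the constants. So $0$ is a simple eigenvalue. It continues to an eigenvalue $d(\xi)$ with unit eigenvector $u_\xi=1+O(\xi)$. Integrating $Du_\xi=du_\xi$ over the cell gives $d=i\xi+O(\xi^2)$.

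From $(d-\partial_x)u_\xi=[u_\xi]\ell_0$ we get

$$d^{k+1}u_\xi=[u_\xi]\sum_{m=0}^kd^{k-m}\partial_x^m\ell_0=[u_\xi]\big(\partial_x^k\ell_0+O(\xi)\big).$$

Thus $[u_\xi]=O(\xi^{k+1})=O(\sqrt\delta)$. By (1), $d=i\zeta+O(\delta)$, where $\zeta=\xi+O(\xi^2)$ is real.

### Step 3. An unstable eigenvalue

Split the space orthogonally into $H_1=u_\xi\otimes L^2(\nu)$ and its complement $H_2$. Velocity operators are block diagonal, and $D_{21}=0$. By (1) and (3),

$$T_{11}=i\zeta v+O(\delta),\qquad T_{12},\ T_{21}=O(\sqrt\delta).$$

At $\xi=0$ the operator $T$ is block diagonal and its kernel is $H_1$. Indeed, $Tf=0$ implies $J_0=0$, hence $vDf=0$, hence $Df=0$. So $T_{22}$ is uniformly invertible for small $\xi$.

The expansions (10) and (11) need only that $\tau(1+\omega\lambda)$ be small. Since $\omega\lambda\le\delta$, they give $G=G^0+O(\delta)$. Multiplying out the blocks,

$$G_{11}=\mathcal G+O(\delta),\qquad G_{12},\ G_{21}=O(\sqrt\delta),\qquad G_{22}=-T_{22}+O(\tau+\delta),$$

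where

$$\mathcal G=\tfrac2\tau\big(R_0(\tau\zeta)+1\big)^{-1}\big(R_0(\tau\zeta)-1\big)=\zeta\big(-iv+O(\tau\zeta)\big).$$

The matrix $\mathcal G$ has a uniformly conditioned eigenbasis, and its eigenvalues are separated by at least $c\xi\gg\delta$. By (22), it has an eigenvalue $\mu_0$ with

$$\operatorname{Re}\mu_0=\frac2\tau\,\frac{|\varrho(\tau\zeta)|^2-1}{|\varrho(\tau\zeta)+1|^2}\ge c\tau^{2r-1}\xi^{2r}\ge c\,\delta(\tau\lambda^\theta)^{2r-1}.$$

For $|\mu|\le C\xi$, the Schur complement of $G_{22}-\mu$ in $G-\mu$ is analytic in $\mu$ and equals $\mathcal G-\mu+O(\delta)$. On the circle $|\mu-\mu_0|=C'\delta$ we have $\|(\mathcal G-\mu)^{-1}\|\le C/(C'\delta)$. For a large fixed $C'$, the matrix therefore stays invertible on this circle as the $O(\delta)$ term is scaled to zero. By the argument principle, $G$ has an eigenvalue $\mu$ inside the circle.

If $\tau\lambda^\theta\ge C_1$ with $C_1$ large, then $\operatorname{Re}\mu\ge c\delta(\tau\lambda^\theta)^{2r-1}$. The corresponding eigenvalue $(2+\tau\mu)/(2-\tau\mu)$ of $R$ has modulus at least $\exp(c\tau\operatorname{Re}\mu)$. Since $\tau\delta=\sigma_m\Delta t/\varepsilon^2$, the theorem follows. ∎
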